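\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Haus}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\title{Which soap films solve Plateau's problem in a covering space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Brakke's formulation of Plateau's problem, a soap film is the projected boundary of a perimeter minimising fundamental domain in a covering space. The cover may also branch along auxiliary ``invisible'' wires which carry no film. We determine which films obeying Plateau's laws arise in this way, when the boundary consists of smooth solid bodies and of smooth curves met by a single sheet. They are exactly the films whose area cannot be lowered by a small deformation. A strict local minimiser is the unique global solution in a cover with four sheets, whatever its topology, and the number four is optimal. If there are no solid bodies, one closed invisible wire is enough. It follows that every strict local minimiser is also the unique solution of a homotopic spanning problem posed among all closed sets.
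\end{abstract}

\maketitle

\section{Introduction}

A wire usually bounds many soap films. They obey Plateau's laws: their sheets are minimal surfaces, which meet in threes along \textbf{triple junctions}, and the junctions meet in fours at \textbf{tetrahedral points} \cite{Tay76}. A film persists because it minimises area \emph{locally}, that is, under small deformations. A formulation of Plateau's problem, on the other hand, fixes a spanning condition and minimises area \emph{globally}. It is therefore natural to ask of any formulation whether it accounts for all the locally minimising films. See \cite{Dav14} for a survey of the formulations and of films that they miss.

Brakke's covering space model \cite{Bra95} was designed with this question in mind. One chooses a cover of the complement of the wire, minimises perimeter among its fundamental domains, and projects the boundary of a minimiser. Tissot \cite{Tis26} recently extended the existence theory to normal covers of infinite degree, and pointed out a film that is produced by no cover of the complement of its wire. To reach such films, Brakke lets the cover branch along additional \textbf{invisible wires}. Suitable wires and covers have been proposed for individual films \cite{Bra95,BPP18,BPPS18}. Even then the minimiser may be a different film, or may attach itself to the invisible wires; this difficulty is discussed in the introduction of \cite{BPP18}.

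We show that the model accounts for every locally minimising film. Our boundary consists of a smooth compact solid $W$ and a smooth link $\Gamma$ disjoint from it, either of which may be empty, and we put $M=\R^3\setminus(W\cup\Gamma)$. A \textbf{soap film} obeys Plateau's laws in $M$, meets $\partial W$ orthogonally, and has one sheet along $\Gamma$. It is \textbf{locally minimising} if no deformation that is close to the identity in the Lipschitz norm lowers its area. Precise definitions are in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
A soap film solves Plateau's problem in a finite cover of $M\setminus L$, for some invisible wire $L$, if and only if it is locally minimising.
\end{theorem}

Local minimality compares a film only with slightly displaced copies of itself, whereas the competitors in a cover have arbitrary topology and position. One might expect complicated films to need covers of large degree. Our second result shows that they do not.

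\begin{theorem}\label{thm:four}
For a soap film $\Sigma$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Sigma$ is strictly locally minimising.
\item[(ii)] For some invisible wire $L$, $\Sigma$ is the only solution of Plateau's problem in some finite cover of $M\setminus L$.
\item[(iii)] Statement (ii) holds with a cover of degree four.
\end{enumerate}
If $W=\emptyset$, the wire $L$ in (iii) can be taken to be a single closed curve. When (i) holds, a cover of degree three can be used in (ii) if and only if $\Sigma$ has no tetrahedral points.
\end{theorem}

The last sentence is a converse to the observation in \cite[Proposition 1.4]{Tis26} that triple covers do not produce tetrahedral points.

In degree four the covering problem is equivalent to a homotopic spanning problem in the sense of Harrison--Pugh \cite{HP16} and De Lellis--Ghiraldin--Maggi \cite{DGM17}. This gives a statement in which no cover appears.

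\begin{corollary}\label{cor:span}
Let $\Sigma$ be a strictly locally minimising soap film. There are an invisible wire $L$ and a set $\mathcal C$ of free homotopy classes of loops in $M\setminus L$ with the following property. Among all relatively closed subsets of $M\setminus L$ that meet every loop in $\mathcal C$, the set $\Sigma\cap(M\setminus L)$ has least area, and it is the only minimiser up to $\Haus^2$-null sets.
\end{corollary}

Finally, the hypothesis can be checked with the second variation.

\begin{proposition}\label{prop:stable}
Let $W=\emptyset$. Every strictly stable soap film is strictly locally minimising. Hence it is the only solution of Plateau's problem in a four-sheeted cover with one closed invisible wire.
\end{proposition}

\subsection{Unresolved questions}
Along a solid boundary, the shapes that we allow are those of Taylor's boundary regularity theory \cite{Tay77}. They include thick wire frames and thick wires that are only partly wetted. Along a curve of zero thickness further singularities can occur \cite{DG26}, and our results do not cover them. Our proof would need a regularity theorem near each of the corresponding cones.

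The wire $L$ depends on $\Sigma$. We obtain it by a compactness argument and have no bound on its length. We also do not know whether four sheets suffice for local minimisers that are not strict; our proof uses eight.

\subsection{Examples}

\subsubsection{Invisible wires cannot be omitted}
If $\Gamma$ is an unknot and $W=\emptyset$, all connected covers of $M$ are cyclic. A film that misses a loop of linking number one therefore solves Plateau's problem in none of them (compare \cite[Section 1.2]{Tis26}). This applies to any film shaped like Adams' surface, a M\"obius band joined to a triple M\"obius band by a ribbon. Such a film has one sheet along $\Gamma$ and no tetrahedral points. If it is strictly locally minimising, Theorem \ref{thm:four} recovers it from a triple cover.

\subsubsection{The invisible wire may have to cross the film}
Suppose that a face is a disc bounded by $n$ triple junctions, which meet at $n$ tetrahedral points. In a four-sheeted cover that produces the film, two sheets are used by the two sides of this face. Each junction singles out one of the other two sheets, and the choice alternates at each corner. If $n$ is odd, these two sheets are exchanged on going round the face, so $L$ must pass through it.

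\subsection{Comparison with the literature and main ideas}
The works \cite{Bra95,ABP17,Tis26} start from a cover and produce a film. The works \cite{Bra95,BPP18,BPPS18} also construct covers adapted to particular films. We know of no earlier general theorem in this converse direction. Our proof has three steps.

First we build a cover in which $\Sigma$ is a competitor. At most four regions meet at any point of $\Sigma$, and a bijection between three out of four sheets extends uniquely. So the singular set carries a canonical four-sheeted cover. This is the dual form of the partial unfolding of a triangulation studied by Izmestiev--Joswig \cite{IJ03}. We extend it over $M$ by classical methods for simple branched covers \cite{BE79}.

Next we show that $\Sigma$ beats all competitors in a thin neighbourhood, whatever their topology. For smooth minimal submanifolds this is a theorem of White \cite{Whi94}; see also Morgan--Ros \cite{MR10}, and \cite{FHLS22} for planar partitions. We borrow White's idea of applying regularity theory to a penalised problem. For clusters in $\R^3$, the relation between stability and local minimality is raised by Leonardi--Maggi \cite{LeM17}, whose convergence results we use. We let the penalty tend to infinity and blow up, so that we only have to calibrate cones. For this we use paired calibrations \cite{LaM94,Bra95}.

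Last, we place many small invisible circles in a shell around $\Sigma$. They leave the sheet used by $\Sigma$ unbranched and mix the other sheets. A competitor that uses a wrong sheet on a given volume of the shell then pays an arbitrarily large area. This confines minimisers to the thin neighbourhood, away from the circles.

\subsection{Outline}
Section \ref{sec:prelim} contains the definitions and the regularity results that we quote. Sections \ref{sec:cover}, \ref{sec:local} and \ref{sec:cage} carry out the three steps. Section \ref{sec:proofs} proves Theorems \ref{thm:main} and \ref{thm:four} and Corollary \ref{cor:span}. Proposition \ref{prop:stable} is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}
Let $W\subset\R^3$ be the closure of a bounded open set with smooth boundary, and let $\Gamma\subset\R^3\setminus W$ be a smooth link. We assume that $M=\R^3\setminus(W\cup\Gamma)$ is connected. We write $|\cdot|$ for volume.

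There are six \textbf{model cones}. Three have no boundary: the plane $\mathbf P$, the union $\mathbf Y$ of three half-planes at $120$ degrees, and the cone $\mathbf T$ over the edges of a regular tetrahedron. The cone $\mathbf H$ is a half-plane, whose edge plays the role of $\Gamma$. The cones $\mathbf P_+$ and $\mathbf Y_+$ are the halves of $\mathbf P$ and $\mathbf Y$ cut off by a plane orthogonal to all their faces, and the other half-space plays the role of $W$.

\begin{definition}
A \textbf{soap film} is a non-empty compact set $\Sigma\subset\overline M$ containing $\Gamma$ such that:
\begin{enumerate}
\item[(i)] near each $x\in\Sigma$ there is a $C^{1,\alpha}$ diffeomorphism, whose differential at $x$ is an isometry, taking $x$ to the origin and $(\Sigma,\Gamma,W)$ to one of the models;
\item[(ii)] the \textbf{faces}, that is, the components of the set of points of type $\mathbf P$, have zero mean curvature.
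\end{enumerate}
\end{definition}

\begin{definition}
An \textbf{$\e$-deformation} of $\Sigma$ is a map $\varphi:\Sigma\to\overline M$ with
\[
\sup|\varphi-\id|+\Lip(\varphi-\id)\le\e,\qquad \varphi(\Gamma)\subset\Gamma,\qquad\varphi(\Sigma\cap\partial W)\subset\partial W .
\]
The film is \textbf{locally minimising} if, for some $\e>0$, every $\e$-deformation satisfies $\Haus^2(\varphi(\Sigma))\ge\Haus^2(\Sigma)$. It is \textbf{strictly locally minimising} if, in addition, equality forces $\varphi(\Sigma)=\Sigma$.
\end{definition}

When $W=\emptyset$, we call $\Sigma$ \textbf{strictly stable} if there is $c>0$ such that
\begin{equation}\label{eq:stable}
\frac{d^2}{dt^2}\Big|_{t=0}\Haus^2\big((\id+tX)(\Sigma)\big)\ge c\int_\Sigma|\nabla f|^2+f^2,\qquad f=X\cdot\nu,
\end{equation}
for all Lipschitz $X:\Sigma\to\R^3$ vanishing on $\Gamma$. Here $\nu$ is a local unit normal on the faces.

\subsection{Plateau's problem in a finite cover}
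An \textbf{invisible wire} for $\Sigma$ is a compact smooth one-dimensional submanifold $L\subset\overline M\setminus\Gamma$ with $\partial L=L\cap\partial W$. We require that it be transverse to $\partial W$, and that it meet $\Sigma$ only transversally, at points of faces.

Let $p:\widetilde M\to M\setminus L$ be a cover of finite degree, with the pulled back metric. A \textbf{fundamental domain} is the image $D$ of a measurable section $\sigma$ of $p$. Over a small ball in $M\setminus L$, a section is a partition of the ball indexed by the sheets. If $D$ has locally finite perimeter, this is a Caccioppoli partition \cite[Section 4.4]{AFP00}. Its interfaces form the jump set $J_\sigma$, and
\[
\A(\sigma):=\Haus^2(J_\sigma)=\tfrac12P(D).
\]
We write $\A(\sigma;B)=\Haus^2(J_\sigma\cap B)$. The \textbf{film} $\Sigma_\sigma$ is the support in $\R^3$ of the restriction of $\Haus^2$ to $J_\sigma$. A set \textbf{solves Plateau's problem in $p$} if it is the film of a section that minimises $\A$. Minimisers exist by compactness and lower semicontinuity in $BV_{\mathrm{loc}}$.

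Wires are $\Haus^2$-null. So a subset of $M\setminus L$ has the same perimeter whether or not the wires are removed.

\subsection{Relevant regularity theory}\label{sec:reg}
We use the following two results.

\smallskip
\noindent\textbf{(R1)} \emph{Consider a sequence of partitions of $B(0,1)$ into at most four sets, such that a change inside any ball of radius $r$ lowers the area of the interface by at most $\Lambda r^3$. Suppose that they converge in $L^1$ to the partition defined by a cone $\mathbf C\in\{\mathbf P,\mathbf Y,\mathbf T\}$. Then, in a ball $B(0,a)$ with $a=a(\Lambda)>0$, the interfaces are eventually the images of $\mathbf C$ under diffeomorphisms that converge to the identity in $C^1$.}

\smallskip
This is Taylor's theorem \cite{Tay76} with the uniform estimates of David \cite[Theorem 12.8 and Corollary 12.25]{Dav10}. See \cite[Sections 2 and 3]{LeM17} for its application to partitions. David's theorem needs a point of the right density near the origin. It exists because an interface between two sets can only end on a triple junction, and a junction between three given sets can only end at a tetrahedral point. The theorem then gives diffeomorphisms that are bounded in $C^{1,\alpha}$, as are their inverses. One composes them with the inverse of a subsequential limit.

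\smallskip
\noindent\textbf{(R2)} \emph{Let $\Gamma_k$ be curves converging smoothly to a line. Let $V_k$ be integral varifolds whose supports contain $\Gamma_k$ and whose mean curvatures off $\Gamma_k$ are bounded by $\Lambda$. Suppose that their weights converge in $B(0,1)$ to the area measure of $\mathbf H$. Then the conclusion of (R1) holds for the supports, with $\mathbf C=\mathbf H$, and the edge of $\mathbf H$ is sent to $\Gamma_k$.}

\smallskip
This is Allard's boundary regularity theorem \cite[Section 4]{All75}.

\subsection{Elimination of sheets}
The next lemma adapts the usual infiltration argument to covers. Its constants depend only on $\Gamma$ and $W$, and not on $L$ or $p$.

\begin{lemma}\label{lem:elim}
There are $c_0,r_0>0$ with the following property. Let $B=B(x,r)$ with $r\le r_0$, and let $0\le\Lambda\le1/r$. Suppose that $\A(\sigma)<\infty$ and
\[
\A(\sigma)\le\A(\sigma')+\Lambda|\{\sigma\ne\sigma'\}|
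\]
for all sections $\sigma'$. Let $Z$ be a part of the cover over $B\cap M\setminus L$ which is
\begin{enumerate}
\item[(i)] one unbranched sheet, or
\item[(ii)] two unbranched sheets, or
\item[(iii)] the connected double cover of $B\setminus\Gamma$, where $x\in\Gamma$.
\end{enumerate}
Let $S=\{y\in B\cap M:\sigma(y)\notin Z\}$. If $|S|\le c_0r^3$, then $|S\cap B(x,r/2)|=0$.
\end{lemma}

\begin{proof}
Put $B_t=B(x,t)$, $m(t)=|S\cap B_t|$ and $P(t)=P(S;B_t\cap M)$. On $S\cap B_t$ we replace $\sigma$ by a section of $Z$. For almost every $t$, this creates area at most $m'(t)$ on $\partial B_t$. In case (i) it removes area at least $P(t)$. In case (ii), one of the two sheets removes area at least $P(t)/2$.

In case (iii), straighten $\Gamma$ and use cylindrical coordinates $(\rho,\theta,z)$, so that $\theta\in\R/4\pi\mathbb Z$ on $Z$. Use the section $\{\theta_0<\theta<\theta_0+2\pi\}$ and average over $\theta_0$. On average it removes at least $P(t)/2$, and its own jump adds
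\[
\frac1{2\pi}\int_{S\cap B_t}\frac1\rho=\frac1{2\pi}\int_{S\cap B_t}\operatorname{div}\nabla\rho\le\frac{P(t)+m'(t)}{2\pi}.
\]
If $r_0$ is small, the distortion of the coordinates changes the factor $1/2\pi$ to at most $1/4$.

In all cases $P(t)\le C(m'(t)+\Lambda m(t))$. The isoperimetric inequality in $M$ gives $m^{2/3}\le C(m'+\Lambda m)$. Since $\Lambda m\le c_0^{1/3}m^{2/3}$, the last term is absorbed when $c_0$ is small. So $(m^{1/3})'\ge1/C$ wherever $m>0$. If $m(r/2)>0$, it follows that $m(r)\ge(r/2C)^3$, which is false for small $c_0$.
\end{proof}

\section{A cover adapted to the film}\label{sec:cover}

Fix a soap film $\Sigma$. Let $d=4$; if $\Sigma$ has no tetrahedral points we also allow $d=3$. The \textbf{sides} of $\Sigma$ at a point of $\Sigma\setminus\Gamma$ are the components of $B\cap M\setminus\Sigma$, for a small coordinate ball $B$ about that point.

\begin{proposition}\label{prop:cover}
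There are an invisible wire $L_0$, a cover $p_0$ of $M\setminus L_0$ of degree $d$, and a section $\sigma_0$ that is continuous off $\Sigma$, such that:
\begin{enumerate}
\item[(a)] at each point of $\Sigma\setminus\Gamma$, $\sigma_0$ uses different sheets on different sides;
\item[(b)] the monodromy around $L_0$ is a transposition of two sheets that $\sigma_0$ does not use nearby;
\item[(c)] the monodromy around $\Gamma$ exchanges the two sheets used next to the film and fixes the others.
\end{enumerate}
If $d=4$, then $L_0$ crosses every face.
\end{proposition}

In particular $\Sigma_{\sigma_0}=\Sigma$ and $\A(\sigma_0)=\Haus^2(\Sigma)$. Near a point of $\Sigma$, we call the sheets not used by $\sigma_0$ \textbf{spare}.

\begin{proof}
\textit{Step 1: the singular set.} Over a small ball about a point of type $\mathbf Y$, $\mathbf Y_+$ or $\mathbf T$, take the trivial cover with one sheet for each side, and one spare sheet if there are fewer than $d$ sides. Let $\sigma_0$ send each side to its own sheet. Where two such balls overlap along a junction, three sides of one are identified with three sides of the other. This identification extends uniquely to all $d$ sheets, and uniqueness gives the cocycle condition. We obtain the cover and $\sigma_0$ over a thin neighbourhood $U_0$ of the singular set.

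\textit{Step 2: the faces.} Let $F$ be the closure of a face with a thinner neighbourhood of the singular set removed. It is a compact connected surface. Over a thin neighbourhood of $F$, the two sides define a double cover with a section $\sigma_0$ off $\Sigma$. Near a point of $\Gamma$ we continue it as the connected double cover of a ball minus $\Gamma$.

It remains to extend the $d-2$ spare sheets from $F\cap U_0$ over $F$. If $d=3$ this is immediate. If $d=4$, first extend this double cover over the rest of $\partial F$ in any way. Then remove one or two interior points of $F$, so that their number has the parity of the number of boundary components with non-trivial monodromy. The double cover extends over the punctured surface, with non-trivial monodromy at each puncture. Pull it back to the neighbourhood of $F$, and let $L_0$ contain the normal segments through the punctures.

We now have the cover over a closed regular neighbourhood $N$ of $\Sigma$ in $\overline M$, minus the wires.

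\textit{Step 3: the rest of $M$.} Let $K$ be the closure of $\overline M\setminus N$ in $S^3=\R^3\cup\{\infty\}$. Over the surface $K\cap N$, the cover is the disjoint union of $\sigma_0$ and a cover of degree $d-1$. The latter has finitely many punctures, whose monodromies are transpositions. We extend $\sigma_0$ over $K$ as a separate unbranched sheet, and extend the other part as follows.

Triangulate $K$ so that $K\cap N$ is a subcomplex and the punctures avoid the edges. Extend the cover over the $1$-skeleton arbitrarily. Every permutation is a product of transpositions. So the cover extends over each remaining triangle minus finitely many points, each with a transposition as monodromy.

On the boundary of a tetrahedron we then have transpositions $t_1,\dots,t_m$ with product $1$. By the classical normal form of L\"uroth and Clebsch (see \cite{BE79}), the standard generators of the fundamental group of the punctured sphere can be chosen so that $t_1=t_2$, $t_3=t_4$, and so on. Join the paired punctures by the corresponding disjoint arcs, and push these into the tetrahedron. The cover extends over their complement. The arcs can be chosen to avoid $\infty$ and to join up smoothly. Together with the normal segments they form $L_0$.
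\end{proof}

\section{Minimality in a neighbourhood of the film}\label{sec:local}

Write $N_\delta=\{x:\dist(x,\Sigma)<\delta\}$. For a section $\sigma$ of $p_0$, write $E(\sigma)=\{\sigma\ne\sigma_0\}$.

\begin{proposition}\label{prop:local}
Let $\Sigma$ be locally minimising. There is $\delta>0$ such that $\A(\sigma)\ge\Haus^2(\Sigma)$ for every section of $p_0$ with $E(\sigma)\subset N_\delta$. If $\Sigma$ is strictly locally minimising, equality holds only for $\sigma=\sigma_0$.
\end{proposition}

We first describe the blow-ups. Let $x_k\in\Sigma$ and dilate by the factor $k$ about $x_k$. Along a subsequence, diffeomorphisms that converge to the identity in $C^1_{\mathrm{loc}}$ identify the dilated configurations, on larger and larger balls, with a fixed one. This is a rigid motion of a model cone, or a plane crossed by a straight invisible wire. It comes with the cover and the section $\sigma_0$ described in Proposition \ref{prop:cover}.

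\begin{lemma}\label{lem:calib}
In each of these limit configurations, $\sigma_0$ minimises $\A$ under compactly supported changes.
\end{lemma}

\begin{proof}
We give a bounded divergence-free vector field $\xi$ on the cover, tangent to the boundary plane if there is one, with two properties. First, $|\xi(y)-\xi(y')|\le1$ for $y,y'$ in the same fibre. Second, on each face, $\xi(\sigma_0^-)-\xi(\sigma_0^+)$ is the unit normal $\nu$ pointing from the $-$ side to the $+$ side.

Put $\xi=0$ on the spare sheets. Except in the case $\mathbf H$, take the regular segment, triangle or tetrahedron with unit edges, centred at the origin, whose edges are normal to the faces and which has one vertex pointing into each side. On the sheet of a side, let $\xi$ be minus that vertex. In the case $\mathbf H$, the section $\sigma_0$ is $\{0<\theta<2\pi\}$ in the double cover, and there we put
\[
\xi=-\tfrac12\cos(\theta/2)\,e_\theta-\tfrac14\sin(\theta/2)\,e_\rho .
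\]
The required properties are immediate.

The flux of $\xi$ out of the fundamental domain of a section $\sigma$ has density $(\xi(\sigma^-)-\xi(\sigma^+))\cdot\nu$ on $J_\sigma$. This is at most $1$, with equality for $\sigma_0$. By the divergence theorem, the flux is unchanged by compactly supported changes of the section. The wires contribute nothing, because $\xi$ is bounded and thin tubes around them have small boundary area.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For each integer $k$, let $\sigma_k$ be any minimiser, among the sections of $p_0$, of
\[
\mathcal F_k(\sigma)=\A(\sigma)+k\,|E(\sigma)\setminus N_{1/k^2}| ,
\]
and let $\Sigma_k$ be its film. We shall show that, for large $k$, $\Sigma_k$ contains the image of $\Sigma$ under a small deformation.

\textit{Step 1: convergence at scale $1/k$.} Take any $x_k\in\Sigma$ and blow up as above. In the dilated picture the penalty has coefficient $1$, and the unpenalised neighbourhood has width $1/k$. Let $m_k(R)=|E(\sigma_k)\cap B_R|$, where $B_R=B(0,R)$. Replacing $\sigma_k$ by $\sigma_0$ inside $B_R$ gives, for almost every $R$,
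\begin{equation}\label{eq:one}
\A(\sigma_k;B_R)+m_k(R)\le\A(\sigma_0;B_R)+m_k'(R)+o(1).
\end{equation}
In particular the areas are locally bounded. Now apply Lemma \ref{lem:calib} to the section equal to $\sigma_k$ inside $B_R$ and to $\sigma_0$ outside. This gives
\begin{equation}\label{eq:two}
\A(\sigma_0;B_R)\le\A(\sigma_k;B_R)+m_k'(R)+o(1).
\end{equation}
The errors are uniform for bounded $R$. Adding, $m_k\le2m_k'+o(1)$. So for $R<R'$,
\[
\limsup_{k\to\infty}m_k(R)\le e^{-(R'-R)/2}\,|B_{R'}| .
\]
Letting $R'\to\infty$ shows that $m_k(R)\to0$ for all $R$. By \eqref{eq:one}, averaged in $R$, and lower semicontinuity, the area measures of $\sigma_k$ converge to that of the limit cone.

\textit{Step 2: regularity at scale $1/k$.} In the dilated picture, $\sigma_k$ satisfies the minimality hypothesis of Lemma \ref{lem:elim} with $\Lambda=1$. Near any point of the limit cone, $\Sigma_k$ is therefore a $C^1$-small perturbation of the cone, for the following reasons.
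\begin{itemize}
\item Away from the wires and from $\partial W$, apply (R1).
\item Near the invisible wire, Lemma \ref{lem:elim}(ii) shows that the spare sheets are not used. So $\sigma_k$ is a partition of a full ball into two sets, and (R1) applies.
\item Near $\Gamma$, Lemma \ref{lem:elim}(iii) shows that only the connected double cover is used. So $\Sigma_k$ meets every small loop around $\Gamma$, and hence contains $\Gamma$. Its mean curvature off $\Gamma$ is bounded, and (R2) applies.
\item Near $\partial W$, reflect the partition along the normals to $\partial W$. Each half of a competitor for the doubled partition gives a competitor for $\sigma_k$. In a ball of radius $r$ meeting $\partial W$, the reflection distorts area by a factor $1+O(r)$. So (R1) applies to the doubled partition. Precomposing with a small shear normal to the boundary plane, which preserves the doubled cone, we may assume that the diffeomorphisms send this plane to $\partial W$.
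\end{itemize}
Each point of a model cone lies well inside a ball, of one of finitely many fixed radii, in which one of these statements applies. The sequence $x_k$ was arbitrary. Returning to the original scale, we obtain $a>0$ and $\e_k\to0$ with the following property, where $r_k=a/k$. For every $x\in\Sigma$ there is a diffeomorphism $\Phi_x$, defined on $B(x,r_k)$, which takes $(\Sigma,\Gamma,W)$ to $(\Sigma_k,\Gamma,W)$ and satisfies
\begin{equation}\label{eq:Phi}
|\Phi_x-\id|\le\e_kr_k,\qquad|D\Phi_x-I|\le\e_k .
\end{equation}

\textit{Step 3: patching.} Cover $\Sigma$ by balls $B(x_i,r_k/4)$ with $x_i\in\Sigma$. Arrange them in a bounded number of families, so that in each family the balls $B(x_i,r_k)$ are disjoint. We construct a map $\varphi_k:\Sigma\to\Sigma_k$ one family at a time.

Suppose that $\varphi$ has been defined on the earlier balls, preserves the type of each point, and satisfies \eqref{eq:Phi} with $C\e_k$ in place of $\e_k$. Near $x_i$, the map $\psi=\Phi_{x_i}^{-1}\circ\varphi$ sends $\Sigma$ into $\Sigma$. Its differential is close to the identity, so it sends each face, edge and vertex of the local model into itself. Let $\chi$ be a cut-off function equal to $1$ on $B(x_i,r_k/4)$ and supported in $B(x_i,r_k/2)$, with $|\nabla\chi|\le C/r_k$. Replace $\varphi$ by
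\[
\Phi_{x_i}\circ\big(\chi\,\id+(1-\chi)\psi\big),
\]
where the combination is taken in a chart in which $\Sigma$ is a model cone. This is defined on $\Sigma\cap B(x_i,r_k/4)$ as well. It takes values in $\Sigma_k$, because the faces and edges of a model cone are convex. It again preserves types and satisfies \eqref{eq:Phi} with a larger constant.

After boundedly many stages we have a $C\e_k$-deformation $\varphi_k$ with $\varphi_k(\Sigma)\subset\Sigma_k$. Almost every point of its image is a jump point of $\sigma_k$.

\textit{Step 4: conclusion.} The minimisers $\sigma_k$ were arbitrary. So we can fix $k$ so large that every minimiser of $\mathcal F_k$ satisfies
\begin{equation}\label{eq:chain}
\mathcal F_k(\sigma_k)\ge\A(\sigma_k)\ge\Haus^2(\varphi_k(\Sigma))\ge\Haus^2(\Sigma)=\mathcal F_k(\sigma_0).
\end{equation}
Put $\delta=1/k^2$. If $E(\sigma)\subset N_\delta$, then $\A(\sigma)=\mathcal F_k(\sigma)\ge\Haus^2(\Sigma)$.

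If equality holds, then $\sigma$ minimises $\mathcal F_k$, and \eqref{eq:chain} holds for $\sigma$ with equalities throughout. In the strict case it follows that $\Sigma_\sigma=\Sigma$. So $\sigma$ and $\sigma_0$ are both continuous on each of the finitely many components of $M\setminus(\Sigma\cup L_0)$. If $k$ was chosen large, each component contains an open set outside $N_\delta$, where the two sections agree. Hence $\sigma=\sigma_0$.
\end{proof}

\section{Confining the minimisers}\label{sec:cage}

Let $\Sigma$ be locally minimising and let $\delta$ be as in Proposition \ref{prop:local}. Choose a closed regular neighbourhood $N'$ of $\Sigma$ in $\overline M$ and an open collar $U$ immediately outside it, with piecewise smooth boundaries, such that $N'\cup U\subset N_\delta$.

For small $h>0$, consider the cubes $Q$ of the grid of side $h$ which lie in $U\cap M$ and miss $L_0$. They fill $U$ up to volume $O(h)$. Over each of them $p_0$ is trivial. We number its sheets $0,\dots,d-1$ so that sheet $0$ is $\sigma_0$.

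Let $Q'$ be the concentric cube of half the side. In each $Q$ place two disjoint round discs, each of whose boundary circles passes through $Q'$ in a single arc. We use scaled copies of one fixed arrangement. We now define two new covers.
\begin{itemize}
\item The cover $p_h$, of degree $d$, is obtained from $p_0$ by cutting along the two discs in each cube and regluing by $(1\,2)$ and $(2\,3)$. If $d=3$ we use only the first disc. The section $\sigma_0$ is unaffected, and we put $E(\sigma)=\{\sigma\ne\sigma_0\}$.
\item The cover $\widehat p_h$, of degree $2d$, is obtained from two copies of $p_0$. Across the first disc in each cube we exchange the two copies of sheet $j$, for every $j\ne0$. Forgetting the copy defines a map $\pi$ from sections of $\widehat p_h$ to sections of $p_0$, which creates no jumps. We put $E(\sigma)=\{\pi\sigma\ne\sigma_0\}$.
\end{itemize}
In both cases the boundary circles of the discs used are added to the invisible wire. Both covers have a section whose film is $\Sigma$ and whose area is $\Haus^2(\Sigma)$.

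\begin{lemma}\label{lem:cage}
There is $C$, independent of $h$, such that every section $\sigma$ of $p_h$ or $\widehat p_h$ satisfies
\[
|E(\sigma)\cap U|\le Ch\,(1+\A(\sigma)).
\]
\end{lemma}

\begin{proof}
Write $E=E(\sigma)$. Over $Q'$ minus the wires, consider the part of the cover formed by the sheets with non-zero numbers. Each of its components has degree at least two, so the fundamental domain fills at most half of it. Each component is a connected finite union of overlapping Lipschitz domains, of a fixed shape and of size $h$. So it satisfies a Poincar\'e inequality with constant $Ch$, and
\[
|E\cap Q'|\le Ch\,\A(\sigma;Q').
\]
The Poincar\'e inequality in $Q$ gives $|E\cap Q|\le C|E\cap Q'|+Ch\,P(E;Q)$. Moreover $P(E;Q)\le\A(\sigma;Q)$, since $\sigma_0$ is continuous in $Q$. Now sum over the cubes.
\end{proof}

\begin{lemma}\label{lem:knot}
Suppose that $W=\emptyset$ and $d=4$. We can modify $p_h$, away from $N'$ and the cubes $Q'$, so that its invisible wire is a single closed curve. The section $\sigma_0$ and Lemma \ref{lem:cage} are unaffected.
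\end{lemma}

\begin{proof}
Take two components of the wire that meet the same component $\Omega$ of $\R^3\setminus N'$. Remove the wires and the cubes $Q'$ from $\Omega$. Over what remains, the three sheets other than $\sigma_0$ have monodromy group $S_3$, because the circles leave the cubes $Q'$. All transpositions in $S_3$ are conjugate. So we can join the two components by an embedded arc along which their meridians have the same monodromy. Take the band sum along this arc. The cover can be modified inside a thin neighbourhood of the band so that it branches along the new curve, with the same transposition. The sheet $\sigma_0$ stays unbranched, so the proof of Lemma \ref{lem:cage} still applies.

Repeat this until each $\Omega$ meets only one component of the wire. The wire crosses every face, so the regions on the two sides of a face meet the same component. Hence the wire is connected.
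\end{proof}

\section{Proof of main results}\label{sec:proofs}

We begin with the easier implications.

\begin{lemma}\label{lem:converse}
If a soap film $\Sigma$ solves Plateau's problem in a finite cover of $M\setminus L$, it is locally minimising. If it is the only solution, it is strictly locally minimising.
\end{lemma}

\begin{proof}
Let $\sigma$ be a minimiser with film $\Sigma$. It is continuous off $\Sigma$ and jumps across every face, so $\A(\sigma)=\Haus^2(\Sigma)$.

Let $\varphi$ be an $\e$-deformation. We extend it to a homeomorphism $\Phi$ of $\overline M$ which is $C\e$-close to the identity in the Lipschitz norm. Away from $\partial W$, extend $\varphi-\id$ componentwise. Near $\partial W$, do the same in collar coordinates, after setting the normal component equal to zero on $\partial W$. This keeps the Lipschitz constant of order $\e$, because $\Sigma$ meets $\partial W$ transversally. Then combine the two extensions with a cut-off function.

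Choose a tubular neighbourhood of $L$ which meets $\Sigma$ and $\partial W$ in fibres. The curve $\Phi^{-1}(L)$ is a small Lipschitz graph over $L$. After precomposing with a small fibrewise shear, which preserves $\Sigma$, we may assume that $\Phi(L)=L$. We still have $\Phi(\Gamma)=\Gamma$ and $\Phi(\Sigma)=\varphi(\Sigma)$.

For small $\e$, the map $\Phi$ is homotopic to the identity in $M\setminus L$, so it lifts to the cover. The lift carries $\sigma$ to a section with film $\varphi(\Sigma)$ and area $\Haus^2(\varphi(\Sigma))$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Lemma \ref{lem:converse}. For the other, let $\Sigma$ be locally minimising, and let $\sigma_h$ be a minimiser in $\widehat p_h$. Then $\A(\sigma_h)\le\Haus^2(\Sigma)$, so $|E(\sigma_h)\cap U|\to0$ by Lemma \ref{lem:cage}.

Apply Lemma \ref{lem:elim}(ii) with $\Lambda=0$, in balls of a fixed radius, taking for $Z$ the two copies of $\sigma_0$. For small $h$, it shows that $\pi\sigma_h=\sigma_0$ on a thinner collar in the middle of $U$. Let $\sigma'$ equal $\pi\sigma_h$ inside this collar and $\sigma_0$ outside it. Then $E(\sigma')\subset N_\delta$, and Proposition \ref{prop:local} gives
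\[
\A(\sigma_h)\ge\A(\sigma')\ge\Haus^2(\Sigma).
\]
So the section of $\widehat p_h$ whose film is $\Sigma$ is a minimiser.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{lem:converse}. Assume (i). We show that, for small $h$, $\sigma_0$ is the only minimiser in $p_h$, modified as in Lemma \ref{lem:knot} when that lemma applies. It is enough to take any minimisers $\sigma_h$ along a sequence $h\to0$, and to show that $\sigma_h=\sigma_0$ along a subsequence.

\textit{Step 1: $\sigma_h\to\sigma_0$ in $N'$.} Over $N'$ the covers $p_h$ and $p_0$ agree, and $\A(\sigma_h)\le\Haus^2(\Sigma)$. Passing to a subsequence, $\sigma_h$ converges in measure on $N'$ to a section $\sigma$, and the area measures of $J_{\sigma_h}$ converge to a measure $\mu$. Extend $\sigma$ by $\sigma_0$ outside $N'$, as a section of $p_0$. By Lemma \ref{lem:cage}, $E(\sigma_h)\to E(\sigma)$ in $L^1(N'\cup U)$.

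By lower semicontinuity, $\mu$ dominates the area measure of $J_\sigma$ in the interior of $N'$. Near $\partial N'\cap M$ it dominates the perimeter measure of $E(\sigma)$, and on $\partial N'\cap M$ this is the area measure of $J_\sigma$. There are no other jumps. Therefore $\A(\sigma)\le\Haus^2(\Sigma)$, and Proposition \ref{prop:local} gives $\sigma=\sigma_0$.

\textit{Step 2: $\sigma_h=\sigma_0$.} Fix a collar in the interior of $N'$ which separates $\Sigma$ from $U$. By Step 1 and Lemma \ref{lem:elim}(i), $\sigma_h=\sigma_0$ on this collar for small $h$. Let $\sigma'$ be the section of $p_0$ equal to $\sigma_h$ inside the collar and to $\sigma_0$ outside. Then
\[
\Haus^2(\Sigma)\ge\A(\sigma_h)\ge\A(\sigma')\ge\Haus^2(\Sigma).
\]
So $\sigma'=\sigma_0$, and $\sigma_h$ has no jumps outside the collar. Every component of the outside region borders on the collar. Hence $\sigma_h=\sigma_0$ everywhere.

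Taking $d=4$ proves (iii), together with the statement about a single curve. If there are no tetrahedral points, we may take $d=3$. Conversely, any cover is trivial near a tetrahedral point. The four sides there are pairwise adjacent, so they need four different sheets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:span}]
Take the four-sheeted cover of the last proof. Let $\mathcal C$ consist of the classes of loops whose monodromy has no fixed point. A loop that misses $\Sigma$ has a closed lift, given by $\sigma_0$. So $\Sigma$ meets every loop in $\mathcal C$.

We observe that if every element of a subgroup $G\le S_4$ has a fixed point, then $G$ has a fixed point. Indeed, a transitive group contains an element without fixed points, since its elements fix one point on average. If $G$ had two orbits of size two, it would be the union of the kernels of its actions on them. This is impossible, because a group is not the union of two proper subgroups.

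Now let $K$ be relatively closed in $M\setminus L$, with $\Haus^2(K)<\infty$, and suppose that it meets every loop in $\mathcal C$. By the observation, the cover has a continuous section over each component of the complement of $K$. These form a section $\sigma$. Locally, the topological boundaries of the sets in its partition lie in $K$. So these sets have finite perimeter \cite[Proposition 3.62]{AFP00}, and $J_\sigma\subset K$. Hence
\[
\Haus^2(K)\ge\A(\sigma)\ge\Haus^2(\Sigma).
\]
If equality holds, then $\sigma=\sigma_0$, and $K$ agrees with $\Sigma$ up to a null set.
\end{proof}

\appendix
\section{Strictly stable films}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $\varphi$ be an $\e$-deformation. We write $o(1)$ for quantities that tend to zero with $\e$.

The faces are smooth up to $\Gamma$ and up to the triple junctions \cite{KNS78}. At distance $r$ from a tetrahedral point, the film dilated by $1/r$ is within $Cr^\alpha$ of a cone in $C^1$. The same elliptic estimates then show that the second fundamental form satisfies $|A|\le Cr^{\beta-1}$ for some $\beta>0$. So $A\in L^s(\Sigma)$ for some $s>2$. Define $q<\infty$ by $1/s+1/q=1/2$.

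\textit{Step 1: reparametrisation.} We claim that $\varphi(\Sigma)=(\id+X)(\Sigma)$, where $X=0$ on $\Gamma$, $\Lip X=o(1)$, and
\begin{equation}\label{eq:gauge}
\|X\|_{L^q(\Sigma)}\le C\|f\|_{H^1},\qquad f=X\cdot\nu .
\end{equation}
By an edge we mean a closed triple junction arc or curve, or a component of $\Gamma$. Let $K$ be an edge or a closed face, regarded as an abstract compact manifold with corners. It lies in a slightly larger $C^1$ manifold, onto which there is a $C^1$ retraction $\pi_K$ with nearly normal fibres. Let $T=\pi_K\circ\varphi-\id$ on $K$, and let $\lambda=o(1)$ bound the Lipschitz norms of $T$ and of $\varphi-\id$. Put
\[
T'=\Big(1-\frac{\sqrt\lambda\,\dist(\cdot,\partial K)}{|T|}\Big)_+T ,
\]
with $T'=0$ if $\partial K=\emptyset$. Then $\Lip T'\le C\sqrt\lambda$. The maps $\pi_K\circ\varphi$ and $\pi_K\circ(\id+T')$ are Lipschitz close to the identity and agree on $\partial K$, so they have the same image. We can therefore precompose $\varphi$ with a homeomorphism of $K$, fixing $\partial K$ and Lipschitz close to the identity, so that the first map becomes the second.

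Do this first for the edges, with a common $\lambda$. Extend the resulting homeomorphisms over the faces, using the model charts. Then do it for the faces, with a new $\lambda$. Write the result as $\id+X$. It is the identity on $\Gamma$. On each $K$ we have $|X|\le C(|X^\perp|+|T'|)$, where $X^\perp$ is the component normal to $K$.

Suppose that $T'(x)\ne0$, and let $\ell=\dist(x,\partial K)$. Then $\sqrt\lambda\,\ell<|T(x)|$, and so
\begin{equation}\label{eq:T}
|T'(x)|\le|T(x)|\le2|T(y)|\le C|X(y)|\qquad\text{for all }y\in\partial K\text{ within distance }2\ell\text{ of }x .
\end{equation}
If $K$ is a face, average the $q$-th power of \eqref{eq:T} over $y$ and integrate over $x$. This gives $\|T'\|_{L^q(K)}\le C\|X\|_{L^q(\partial K)}$.

If $K$ is an edge, \eqref{eq:T} shows that $T'$ is supported within distance $C|X(v)|/\sqrt\lambda$ of the endpoints $v$, and that $|T'|\le C|X(v)|$ there. One of the four edges at $v$ makes an angle of at least $\pi/6$ with the line spanned by $X(v)$. Since $X$ is $C\sqrt\lambda$-Lipschitz on the edges, we have $|X^\perp|\ge|X(v)|/4$ along a length $c|X(v)|/\sqrt\lambda$ of that edge. So, on the union of the edges, $\|X\|_{L^q}\le C\|X^\perp\|_{L^q}$.

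On a junction, $X^\perp$ is determined by the traces of $f$ from the three faces. The trace and Sobolev inequalities now give \eqref{eq:gauge}.

\textit{Step 2: expansion of the area.} In an orthonormal tangent frame put $a_{ij}=e_i\cdot\partial_jX$ and $b_j=\nu\cdot\partial_jX$. The Jacobian of $\id+X$ is
\[
\Big(\det(I+a)^2+|\operatorname{cof}(I+a)\,b|^2\Big)^{1/2}\ge1+\operatorname{tr}a+\det a+\big(\tfrac12-o(1)\big)|b|^2 .
\]
The integral of $\operatorname{tr}a$ vanishes, because the faces are minimal, their conormals cancel along the junctions, and $X=0$ on $\Gamma$. The integral of $2\det a+|b|^2$ is the left side of \eqref{eq:stable}. Finally $|b|\le|\nabla f|+|A||X|$, so $\|b\|_{L^2}\le C\|f\|_{H^1}$ by H\"older's inequality and \eqref{eq:gauge}. Hence
\[
\Haus^2(\varphi(\Sigma))-\Haus^2(\Sigma)\ge\big(\tfrac c2-o(1)\big)\|f\|_{H^1}^2 .
\]
For small $\e$ this is non-negative. If the left side vanishes, then $f=0$. In that case $X=0$ by \eqref{eq:gauge}, and $\varphi(\Sigma)=\Sigma$. The second sentence of the proposition follows from Theorem \ref{thm:four}.
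\end{proof}

\end{document}
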